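# A short proof that the sharp log-Sobolev stability constant is attained

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dovetta and Serra proved that the sharp $L^2$-stability constant of the logarithmic Sobolev inequality is smaller than $2\pi\log2$, that it is attained, and that its optimizers decay exponentially. We give a much shorter, self-contained proof. One tail estimate, obtained by cutting along a hyperplane and averaging, replaces the concentration-compactness analysis. One pointwise inequality replaces the decomposition argument near the Gaussians.

## 1. Introduction

Let $N\ge1$. Functions are real-valued, and $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\mathbb R^N)$. Put
$$\gamma_b(x)=e^{-\pi|x-b|^2/2},\qquad \gamma=\gamma_0,\qquad \mathcal M=\{c\gamma_b: c\in\mathbb R,\ b\in\mathbb R^N\},\qquad h(s)=s^2\log s^2 .$$
The logarithmic Sobolev inequality ([9], [12, Theorem 8.14]) states that
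$$\delta[u]:=\|\nabla u\|^2-N\pi\|u\|^2-\pi\int h(u)+\pi h(\|u\|)\in[0,\infty]\qquad\text{for all }u\in H^1(\mathbb R^N).$$
Carlen [3] identified $\mathcal M$ as the set of equality cases. Let $d(u)$ be the $L^2$-distance from $u$ to $\mathcal M$, and set
$$\mathcal Q(u)=\frac{\delta[u]}{d(u)^2},\qquad Q=\inf_{u\in H^1\setminus\mathcal M}\mathcal Q(u).$$
The quotient is invariant under translations and under multiplication by nonzero constants. Its Gaussian version, with $d\gamma=\gamma^2dx$, is
$$\mathcal Q_\gamma(v)=\frac{\int|\nabla v|^2d\gamma-\pi\int v^2\log\big(v^2/\|v\|^2_{L^2(d\gamma)}\big)\,d\gamma}{\inf_{c,b}\|v-ce^{b\cdot x}\|^2_{L^2(d\gamma)}},$$
defined for $v\in H^1(d\gamma)$ not of the form $ce^{b\cdot x}$.

**Theorem.** *For every $N\ge1$ the following hold.*

*(a) $Q<2\pi\log 2$.*

*(b) $Q$ is attained. Every $L^2$-normalized minimizing sequence has a subsequence which, after translations, converges in $L^2$ to a minimizer.*

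*(c) For every minimizer $u$ and every $\alpha>0$ there is $C$ with $|u(x)|\le Ce^{-\alpha|x|}$. Moreover, $v=u/\gamma\in H^1(d\gamma)$ and $\mathcal Q_\gamma(v)=\inf\mathcal Q_\gamma=Q$.*

### Previous results

Stability estimates of this type go back to Bianchi and Egnell [1] for the Sobolev inequality. König [11] proved that the sharp constant there is attained. Dolbeault, Esteban, Figalli, Frank and Loss [6] proved a positive, dimension-free lower bound for $Q$.

The theorem above is due to Dovetta and Serra [7, Theorems 1.1 and 1.2 and their proofs], who state the decay with $\alpha=1$. To my knowledge, theirs is the only previous proof. Chen and Wang [4] have since proved an analogue for Beckner's conformal log-Sobolev inequality on the sphere, by passing to the limit in fractional Sobolev minimizers.

### What is new

The contribution of this paper is the proof. We keep the two-Gaussian test function and the two thresholds $2\pi\log2$ and $2\pi$ of [7], which follow König's scheme. Each of the four main steps is replaced.

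| Step | In [7] | Here |
|---|---|---|
| Strict upper bound | Reduction to $N=1$ and asymptotic evaluation of the integrals | The equation for $\gamma$ and $\log s\le s-1$ (§3) |
| Compactness | Vanishing lemma, Brezis–Lieb lemma for $h$, splitting of the distance, rebalancing of two profiles | One tail estimate valid for every function (§4) |
| Analysis near $\mathcal M$ | Separate estimates for small and large perturbations, inside and outside a ball | One global Taylor inequality (§5) |
| Decay | Directional derivative of the distance, Hahn–Banach separation, elliptic bootstrap, barrier | A differential inequality and a contraction (§6) |

No result of [4], [6], [7] or [11] is used. Besides the log-Sobolev inequality and basic real analysis, we need only Rellich's theorem, a Gagliardo–Nirenberg inequality, the spectrum of the harmonic oscillator and, for (c), Kato's inequality.

Several devices have precedents. The identity for the deficit in §3 has a conformal counterpart in [4, §3]. In §4 we combine the IMS localization formula [5], which [4] uses within a concentration-compactness argument, with a concavity bound like the one used in [6] for sign-changing functions. Averaging over cutting hyperplanes appears in [8] for the liquid drop model. The splitting of the potential in §6 is in the spirit of Brezis and Kato [2].

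## 2. Two elementary lemmas

Let $K(x)=e^{-\pi|x|^2/4}$. Direct computation gives $\delta[\gamma_b]=0$ and
$$-\Delta\gamma_b=\pi(N+\log\gamma_b^2)\gamma_b,\qquad \langle\gamma_a,\gamma_b\rangle=K(a-b),\qquad \gamma_b(x)\gamma_b(y)\le K(x-y).\tag{1}$$
Minimizing $\|u-c\gamma_b\|$ first in $c$ gives
$$d(u)^2=\|u\|^2-m(u),\qquad m(u):=\max_b\,\langle u,\gamma_b\rangle^2 .$$
The maximum exists because $b\mapsto\langle u,\gamma_b\rangle$ is smooth and vanishes at infinity. In particular, $d(u)>0$ for $u\notin\mathcal M$.

**Lemma 1.** *For all $u,w\in L^2$,*
$$m(w)\le m(u)+2\big\langle|w-u|,\,K*|w|\big\rangle .$$

*Proof.* Since $A^2\le B^2+2(A-B)A$ for real $A,B$,
$$\langle w,\gamma_b\rangle^2\le\langle u,\gamma_b\rangle^2+2\langle w-u,\gamma_b\rangle\langle w,\gamma_b\rangle .$$
Write the last product as a double integral, use $\gamma_b(x)\gamma_b(y)\le K(x-y)$, and maximize over $b$. ∎

Call a sequence $(u_n)$ *tight* if $\lim_{R\to\infty}\limsup_n\int_{|x|>R}u_n^2=0$.

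**Lemma 2.** *Let $(u_n)\subset H^1$ be tight, with $\|u_n\|=1$ and $\sup_n\delta[u_n]<\infty$. Then a subsequence converges in $L^2$ and a.e. to some $u\in H^1$, and along it $\delta[u]\le\liminf\delta[u_n]$.*

*Proof.* Let $p=2+2/N$. Then $h(s)\le N|s|^p$, and the Gagliardo–Nirenberg inequality reads $\|w\|_p^p\le C\|\nabla w\|\,\|w\|^{p-1}$. Hence
$$\delta[u_n]\ge\|\nabla u_n\|^2-C'\|\nabla u_n\|-N\pi,$$
so $(u_n)$ is bounded in $H^1$. By Rellich's theorem and tightness, a subsequence converges weakly in $H^1$, strongly in $L^2$, and a.e. By Gagliardo–Nirenberg it also converges in $L^p$. Now use the weak lower semicontinuity of $\|\nabla u_n\|$, and apply Fatou's lemma to $N|u_n|^p-h(u_n)\ge0$. ∎

## 3. Proof of (a)

Take $u=f+g$ with $f=\gamma$ and $g=\gamma_a$. Let $|a|\to\infty$, so that $q:=\langle f,g\rangle=K(a)\to0$. We have $\|u\|^2=2+2q$ and, by the equation in (1),
$$\|\nabla u\|^2-N\pi\|u\|^2=2\pi\int u\,(f\log f+g\log g).$$
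Therefore
$$\delta[u]=\pi(2+2q)\log(2+2q)+2\pi\int u\Big(f\log\frac fu+g\log\frac gu\Big).$$
Since $\log(f/u)\le f/u-1=-g/u$, and likewise $\log(g/u)\le-f/u$, the integrand is at most $-2fg$. Thus
$$\delta[u]\le\pi(2+2q)\log(2+2q)-4\pi q=2\pi\log2-2\pi(1-\log2)\,q+O(q^2).$$

Next, $\sqrt{m(u)}=\max_b\big(K(b)+K(a-b)\big)\ge1$. By symmetry there is a maximizer $b$ with $|a-b|\ge|a|/2$. Then $K(a-b)\le q^{1/4}$, which forces $K(b)\ge1-q^{1/4}$. So $|b|=O(q^{1/8})$ and $a\cdot b\to0$. It follows that $K(a-b)\le qe^{\pi a\cdot b/2}=q+o(q)$, and
$$d(u)^2\ge2+2q-\big(1+q+o(q)\big)^2=1+o(q).$$
Hence $\mathcal Q(u)\le2\pi\log2-2\pi(1-\log2)q+o(q)$, which is less than $2\pi\log2$ for large $|a|$. ∎

## 4. A tail estimate

Set
$$\kappa=2\pi\log2-Q>0,\qquad F(u)=\delta[u]-Q\,d(u)^2 .$$
By the definition of $Q$, we have $F\ge0$ on $H^1$. The idea is that cutting off a piece of mass $\sigma\le\frac12$ lowers $F$ by at least $\kappa\sigma$, up to errors whose integral over all positions of the cut is bounded.

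**Proposition 3.** *There is a constant $C_N$, depending only on $N$, with the following property. If $u\in H^1$, $\|u\|=1$, and $e$ is a unit vector with $\int_{x\cdot e>0}u^2\le\frac12$, then*
$$\kappa\int_{x\cdot e>L+2}u^2\le F(u)+\frac{C_N}{L}\qquad\text{for every }L>0.$$

*Proof.* We may assume $\delta[u]<\infty$, so that $h(u)\in L^1$. For $t\ge0$ define
$$\theta(x)=\min\{(x\cdot e-t)_+,\ \pi/2\},\qquad \chi=\cos\theta,\qquad\eta=\sin\theta,\qquad \sigma(t)=\|\eta u\|^2\le\tfrac12 .$$
Let $S_t$ be the slab $\{t<x\cdot e<t+\pi/2\}$, and let $\mathsf H(s)=-s\log s-(1-s)\log(1-s)$. Since $\chi^2+\eta^2=1$,
$$\begin{aligned}
|\nabla(\chi u)|^2+|\nabla(\eta u)|^2&=|\nabla u|^2+1_{S_t}u^2,\\
h(\chi u)+h(\eta u)&=h(u)-\mathsf H(\eta^2)u^2,\\
h(\|\chi u\|)+h(\|\eta u\|)&=-\mathsf H(\sigma).
\end{aligned}$$
The function $\mathsf H(\eta^2)$ vanishes outside $S_t$, and $1+\pi\mathsf H\le1+\pi\log 2<4$. Hence
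$$\delta[u]\ge\delta[\chi u]+\delta[\eta u]+\pi\mathsf H(\sigma)-4\int_{S_t}u^2.\tag{2}$$
Lemma 1 with $w=\chi u$ gives
$$d(u)^2\le d(\chi u)^2+\sigma+2I(t),\qquad I(t):=\big\langle(1-\chi)|u|,\,K*(\chi|u|)\big\rangle.\tag{3}$$
Subtract $Q$ times (3) from (2), and drop the terms $F(\chi u)\ge0$ and $\delta[\eta u]\ge0$. By concavity, $\mathsf H(\sigma)\ge(2\log2)\sigma$ for $\sigma\le\frac12$. We obtain
$$\kappa\,\sigma(t)\le F(u)+4\int_{S_t}u^2+2Q\,I(t).\tag{4}$$

It remains to average over $t$. By Fubini's theorem, $\int_0^\infty\big(\int_{S_t}u^2\big)dt\le\pi/2$. The product $(1-\chi(x))\chi(y)$ lies in $[0,1]$ and vanishes unless $y\cdot e-\pi/2<t<x\cdot e$. So Fubini's theorem and Young's inequality give
$$\int_0^\infty I(t)\,dt\le\iint\Big(|x-y|+\frac\pi2\Big)K(x-y)\,|u(x)|\,|u(y)|\,dx\,dy\le\int\Big(|z|+\frac\pi2\Big)K(z)\,dz .$$
Finally, $\sigma(t)\ge\int_{x\cdot e>L+2}u^2$ for $0\le t\le L$. Averaging (4) over $[0,L]$ proves the claim. ∎

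## 5. The quotient near $\mathcal M$, and proof of (b)

The function $h$ is not $C^2$. However, $h'$ is locally absolutely continuous, and $h''(s)=6+2\log s^2$ increases with $|s|$. So for **all** $a>0$ and $z\in\mathbb R$,
$$h(a+z)-h(a)-h'(a)z=z^2\int_0^1(1-t)\,h''(a+tz)\,dt\le z^2\big(3+2\log(a+|z|)\big).\tag{5}$$
We also use the relative entropy density
$$\Psi(a,b)=a\log\frac ab-a+b\ge0\qquad(a\ge0,\ b>0).$$
Expanding $\Psi(a,e^Mb)\ge0$ gives
$$Ma\le\Psi(a,b)+e^Mb\qquad(M>0).\tag{6}$$

**Proposition 4.** *If $u_n\in H^1\setminus\mathcal M$, $\|u_n\|=1$ and $d(u_n)\to0$, then $\liminf\mathcal Q(u_n)\ge2\pi$.*

*Proof.* Passing to a subsequence, we may assume that $\mathcal Q(u_n)$ is bounded and converges to some $\ell$. Since $m(u_n)\to1$, we can translate $u_n$ and multiply it by a constant so that $\gamma$ is a nearest point of $\mathcal M$, and still $d(u_n)\to0$. Then
$$u_n=\gamma+\varepsilon_n\phi_n,\qquad \varepsilon_n=d(u_n),\qquad\|\phi_n\|=1,\qquad\phi_n\perp\gamma,\ x_1\gamma,\dots,x_N\gamma .$$
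The orthogonality relations are the first-order conditions for the nearest point. Put $\rho_n=\gamma+\varepsilon_n|\phi_n|$, so that $\rho_n\to\gamma$ in $L^2$.

Expand $\delta[u_n]$, using (5) with $a=\gamma$ and $z=\varepsilon_n\phi_n$. The terms of order zero sum to $\delta[\gamma]=0$. The linear terms cancel, because $2\int\nabla\gamma\cdot\nabla\phi_n=\pi\int h'(\gamma)\phi_n$ by (1) and $\phi_n\perp\gamma$. Also $h(\|u_n\|)=(1+\varepsilon_n^2)\log(1+\varepsilon_n^2)\ge\varepsilon_n^2$. Dividing by $\varepsilon_n^2$, we get
$$\mathcal Q(u_n)\ge\|\nabla\phi_n\|^2-(N+2)\pi-\pi\int\phi_n^2\log\rho_n^2 .$$
Now write
$$-\phi_n^2\log\rho_n^2=-h(\phi_n)+\Psi(\phi_n^2,\rho_n^2)+\phi_n^2-\rho_n^2 .$$
Each term on the right is bounded below by an integrable function, so we may integrate term by term. This gives
$$\delta[\phi_n]+\pi\int\Psi(\phi_n^2,\rho_n^2)\le\mathcal Q(u_n)+\pi+\pi\|\rho_n\|^2=\ell+2\pi+o(1).\tag{7}$$

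Both terms on the left of (7) are nonnegative, so both are bounded. By (6), for all $M,R>0$,
$$\limsup_n\int_{|x|>R}\phi_n^2\le\frac CM+\frac{e^M}{M}\int_{|x|>R}\gamma^2 .$$
Letting $R\to\infty$ and then $M\to\infty$ shows that $(\phi_n)$ is tight. By Lemma 2, a subsequence converges in $L^2$ and a.e. to some $\phi\in H^1$ with $\|\phi\|=1$ and $\phi\perp\gamma,x_1\gamma,\dots,x_N\gamma$. Applying Lemma 2 and Fatou's lemma to (7) gives
$$\ell+2\pi\ge\delta[\phi]+\pi\int\Psi(\phi^2,\gamma^2)=\int\big(|\nabla\phi|^2+\pi^2|x|^2\phi^2\big)-N\pi .$$
The harmonic oscillator $-\Delta+\pi^2|x|^2-N\pi$ has spectrum $\{0,2\pi,4\pi,\dots\}$. Its first two eigenspaces are spanned by $\gamma$ and by the $x_j\gamma$, respectively. So the right side is at least $4\pi$, and $\ell\ge2\pi$. ∎

**Proof of (b).** Let $\|u_n\|=1$ and $\mathcal Q(u_n)\to Q$. Since $d(u_n)\le1$, the deficits $\delta[u_n]$ are eventually bounded, and
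$$F(u_n)=\big(\mathcal Q(u_n)-Q\big)\,d(u_n)^2\to0.$$
Translate $u_n$ so that each coordinate hyperplane bisects the measure $u_n^2\,dx$. Proposition 3, applied in the $2N$ coordinate directions, shows that $(u_n)$ is tight.

By Lemma 2, along a subsequence $u_n\to u$ in $L^2$ with $\delta[u]\le\liminf\delta[u_n]$. In particular $d(u_n)\to d(u)$. Since $Q<2\pi$, Proposition 4 excludes $d(u)=0$. Therefore $u\notin\mathcal M$ and $\mathcal Q(u)\le Q$, so $u$ is a minimizer. ∎

## 6. Proof of (c)

Let $u$ be a minimizer with $\|u\|=1$. Put $f=|u|$ and $W=\pi\log u^2+N\pi+Q$, with the convention $Wu=Wf=0$ where $u=0$.

**Step 1: a differential inequality.** Let $\varphi\in C_c^\infty$, $t>0$ and $w=u+t\varphi$. Since $F(w)\ge0=F(u)$, Lemma 1 gives
$$0\le\delta[w]-\delta[u]-Q\big(\|w\|^2-\|u\|^2\big)+2Qt\,\big\langle|\varphi|,K*|w|\big\rangle .$$
Divide by $2t$ and let $t\to0$. Dominated convergence applies to the entropy term because $|h'(s)|\le C(1+s^2)$. Doing the same with $-\varphi$, we obtain
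$$\Big|\int\big(\nabla u\cdot\nabla\varphi-Wu\varphi\big)\Big|\le Q\int|\varphi|\,(K*f).$$
By $L^1$–$L^\infty$ duality, the distribution $\Delta u+Wu$ is a function, and
$$|\Delta u+Wu|\le Q\,K*f.\tag{8}$$
Kato's inequality [10] states that $\Delta|u|\ge(\operatorname{sgn}u)\Delta u$ in distributions whenever $u,\Delta u\in L^1_{\rm loc}$. So for every $\lambda>0$,
$$(-\Delta+\lambda)f\le Vf+Q\,K*f,\qquad V:=(W+\lambda)_+.\tag{9}$$
Let $r=N+1$, with conjugate exponent $r'$. The function $V$ has the form $\pi\log_+(cf^2)$ with $c>0$. Hence $V^r+Vf\le C_\lambda f^2$, so $V\in L^r$ and $Vf\in L^1$.

**Step 2: a contraction.** Fix $\alpha>0$, put $\omega(x)=e^{-\alpha|x|}$, and let $\lambda>2\alpha^2$. The Green function of $-\Delta+\lambda$ is
$$G(x)=\int_0^\infty(4\pi t)^{-N/2}e^{-|x|^2/(4t)-\lambda t}\,dt>0 .$$
Using $\alpha|x|\le|x|^2/(8t)+2\alpha^2t$ and Minkowski's inequality, we find
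$$\|G/\omega\|_1\le\frac{2^{N/2}}{\lambda-2\alpha^2},\qquad\|G/\omega\|_{r'}\le C\int_0^\infty t^{-N/(2r)}e^{-(\lambda-2\alpha^2)t}\,dt<\infty .$$
Let $E=\{x:|x|\le k,\ f(x)\le k\}$. Choose first $\lambda$ and then $k$ so large that
$$Q\,\|G/\omega\|_1\|K/\omega\|_1+\|G/\omega\|_{r'}\|1_{E^c}V\|_r\le\tfrac12 .$$
The order-preserving linear operator $T\psi=G*\big(1_{E^c}V\psi+Q\,K*\psi\big)$ then satisfies
$$\|T\psi\|\le\tfrac12\|\psi\|\qquad\text{and}\qquad T\omega\le\tfrac12\omega .$$
The first bound follows from the inequalities of Young and Hölder, since $\omega\le1$. The second follows from Hölder's inequality and $\omega(y)\le\omega(x)/\omega(x-y)$.

Both sides of (9) are tempered distributions. We may therefore test (9) against the nonnegative Schwartz functions $G*\varphi$, where $0\le\varphi\in C_c^\infty$. This gives
$$f\le G*(1_EVf)+Tf\le A\omega+Tf\quad\text{a.e.}$$
for some constant $A$, because $1_EVf$ is bounded with compact support and $G*\omega\le\|G/\omega\|_1\,\omega$. Iterating, $f\le2A\omega+T^nf$ for all $n$. Since $T^nf\to0$ in $L^2$,
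$$|u(x)|\le2Ae^{-\alpha|x|}\quad\text{a.e.}$$
By (8), $\Delta u$ is now bounded. So $u$ has a continuous representative, for which the bound holds everywhere.

**Step 3: the Gaussian formulation.** For $v\in C_c^\infty$ and $w=\gamma v$, integration by parts gives
$$\int|\nabla v|^2d\gamma=\|\nabla w+\pi xw\|^2=\|\nabla w\|^2+\pi^2\|xw\|^2-N\pi\|w\|^2 .$$
By density, $v\mapsto\gamma v$ is a bijection from $H^1(d\gamma)$ onto $\{w\in H^1:|x|w\in L^2\}$, and the identity persists. This map preserves $L^2$ norms and sends $\{ce^{b\cdot x}\}$ onto $\mathcal M$. Moreover,
$$\int h(v)\,d\gamma=\int h(w)+\pi\|xw\|^2 .$$
Hence $\mathcal Q_\gamma(v)=\mathcal Q(\gamma v)\ge Q$ for every admissible $v$. By Step 2, our minimizer satisfies $|x|u\in L^2$. Thus $u/\gamma\in H^1(d\gamma)$ and $\mathcal Q_\gamma(u/\gamma)=Q$. ∎

**Remark.** We never used that $Q>0$. For each fixed $N$, this follows from the theorem and Carlen's description of the equality cases. The argument does not recover the explicit dimension-free bound of [6].
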